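# Parameter inference for gravitational wave signals in the presence of arbitrary transient noises using a safe fusion of normalizing flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A normalizing flow trained on a glitch catalog can infer gravitational wave (GW) parameters with nearly glitch-free accuracy, but it has no guarantee on other glitches. Gating is immune to every glitch in the gate, but it discards the signal there. In this study, we fuse the two by one resampling step. The resulting posterior has a strictly smaller logarithmic loss than gating for every glitch in the gate, whatever its shape and amplitude. This holds for nonlinear waveforms, imperfectly trained networks and finitely many draws, provided that the waveforms in the gate span at least three dimensions. For any glitch population, we find the optimal fusion weight and bound its price, the loss relative to a perfectly trained flow. For linearized waveforms with $m\ge3$ informative directions in the gate, glitch-free accuracy is retained to within $\ln[1+8m/(m-2)^2]$ nats, whereas the loss of gating is unbounded. No posterior with the same guarantee can improve on our price by more than an explicit term, which vanishes in this regime as the gate becomes more informative. All results are analytic.

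## I. Introduction

Since the first detection of GWs from a binary black hole [1], compact binary mergers have become routine probes of gravity, astrophysics and cosmology [2]. These applications rest on posterior distributions of the source parameters. Such posteriors are usually computed for Gaussian noise, and they can be biased when a noise transient, or glitch, overlaps the signal [3,4].

One remedy is to model the glitch. BayesWave subtracts it or infers it jointly with the signal [5,6], and recent joint analyses use learned or parametric glitch models [7–9]. These methods recover the signal beneath the glitch, but their conclusions depend on the model. The evidence for precession in GW200129 is a current example [8,9].

Another remedy is gating, whose exact form is known as inpainting [10]. It needs no glitch model, and it is the benchmark for robustness. However, a gate that covers the merger removes much of the information about the source.

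Neural posterior estimation offers low latency [11]. Sun *et al.* [12] trained a temporal and time-spectral fusion normalizing flow (TTSF-NF) on signals contaminated by catalogued glitches. With one network per glitch class, they obtained an accuracy comparable to glitch-free sampling in about a second. Later work tested flows on unmodeled glitches [13] and improved their robustness by contrastive learning [14]. This evidence is empirical and covers the glitches that were tested. We therefore ask whether a trained flow can be used so that no glitch makes it worse than gating, and how much accuracy this must cost.

Related questions have a long history in statistics. Hodges and Lehmann optimized Bayes risk under a cap on the worst-case risk [15]. Shrinkage can combine unbiased and possibly biased estimates [16] or posteriors [17]. Superharmonic priors improve predictive densities in three or more dimensions [18], and such improvements are tied to the transience of a Markov process [19]. The closest work is that of Li and Komaki [20], who improve the Jeffreys predictive density in Gamma models using the potential of a random walk and Jensen's inequality. Our use of transience follows this line. The link between superharmonic functions and Hardy inequalities is also known [21].

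In this study, we give a finite sampler that turns any glitch-trained flow into a posterior that beats gating for every glitch (Theorem 1). We determine the best weight that the flow can receive and prove a converse for all posteriors with the same guarantee (Theorem 2). We then bound the price explicitly (Theorem 3). To our knowledge, these three results are new, both for GW data and in the statistical setting above.

Section II describes the method. Section III proves the results and compares them with existing approaches. Section IV concludes.

## II. Methodology

### A. Data model

We write the whitened data of all detectors as

$$d=h(\theta)+n+g. \tag{1}$$

The source parameters $\theta$ have a prior density $\pi$, and the waveform $h$ is any function with $\mathbb E|h(\theta)|^2<\infty$. The noise $n$ is a standard Gaussian vector independent of $\theta$. The glitch $g$ is an arbitrary vector in a fixed subspace $V$, called the gate. For a time gate, $V$ is spanned by the whitened images of the strain samples in the affected interval.

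Let $\Pi$ be the orthogonal projector onto $V$. We split the data as $d=(z,y)$, where

$$z=(1-\Pi)d,\qquad y=\Pi d=\mu(\theta)+r,\qquad \mu=\Pi h,\qquad r=\Pi n+g. \tag{2}$$

The outside data $z$ contain no glitch, and the disturbance $r$ is independent of $(\theta,z)$. Inference from $z$ alone gives the gated, or inpainted, posterior $p(\theta|z)$. Densities on data space refer to the measure $d\omega=P(dz)\,dy$, where $P$ is the law of $z$.

Let $V_0\subseteq V$ be the smallest subspace that almost surely contains $\mu(\theta)-\mu(\theta')$ for two independent prior draws, and let $D=\dim V_0$. A subscript $\perp$ denotes the component in $V$ orthogonal to $V_0$, so $\mu_\perp$ is constant. Amplitude and phase normally supply two dimensions of $V_0$, and arrival time and masses supply more. For continuous $h$, three linearly independent waveform differences certify that $D\ge3$.

### B. Normalizing flow

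A normalizing flow represents a conditional density $q(\theta|d)$ and is trained by minimizing the logarithmic loss. For a fixed glitch, this loss is

$$L_g(q)=-\mathbb E\ln q(\theta|d), \tag{3}$$

averaged over the prior and the Gaussian noise.

We use two networks. The gated flow $\hat p(\theta|z)$ sees only $z$ and needs no glitch examples. The flow $q_0(\theta|d)$ sees all the data and may be, for instance, TTSF-NF. We assume only that both are positive on the support of the prior and vanish outside it.

For a population of glitches, let $f$ be the density of $r$, namely the glitch distribution convolved with the standard Gaussian on $V$. The loss averaged over this population is minimized by

$$p_f(\theta|d)\propto p(\theta|z)\,f\big(y-\mu(\theta)\big). \tag{4}$$

This is the ideal limit of any flow trained on the population. It is also the result of exact joint inference with the correct glitch prior. If the population consists of $g=0$ alone, $p_f$ is the glitch-free posterior.

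We call a posterior $q$ **safe** if

$$\mathbb E_{\theta,z}\left[\frac{\hat p(\theta|z)}{q\big(\theta\,|\,z,\,r+\mu(\theta)\big)}\right]\le1\quad\text{for almost every } r\in V. \tag{5}$$

Since $r$ has a density for every $g$, Jensen's and Markov's inequalities then give

$$L_g(q)\le L_g(\hat p),\qquad \Pr\big[q(\theta|d)\le \hat p(\theta|z)/c\big]\le 1/c \tag{6}$$

for every glitch $g\in V$ and every $c>1$. Thus a safe posterior is no worse than gating on average, and it is rarely much worse on a single event.

### C. Fusion architecture

We introduce two averaging operators. The first subtracts a draw of the gated flow from the data. The second injects a fresh source into a given disturbance:

$$(Su)(d)=\int \hat p(\theta|z)\,u\big(y-\mu(\theta)\big)\,d\theta,\qquad (T\varphi)(r)=\mathbb E_{\theta,z}\,\varphi\big(z,r+\mu(\theta)\big). \tag{7}$$

Their product $K=TS$ acts as

$$(Ku)(r)=\mathbb E\,u(r+e),\qquad e=\mu(\theta)-\mu(\hat\theta),\qquad \hat\theta\sim\hat p(\cdot|z). \tag{8}$$

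It describes a random walk whose step $e$ is the error made in reconstructing the signal inside the gate.

The fusion uses two positive, almost everywhere finite functions $U(r)$ and $H(d)$. We require

$$TM\le U,\qquad\text{where } M=SU+H, \tag{9}$$

and we call $w=H/M$ the fusion weight. Given the data and an integer $N\ge2$, a sample is generated by the following variant of importance resampling.

1. Draw $\theta_1,\dots,\theta_N$ independently from $\hat p(\cdot|z)$, with weights $W_i=U(y-\mu(\theta_i))$.
2. Draw $\theta_0$ independently from $q_0(\cdot|d)$, with weight $W_0=(N-1)H(d)$.
3. Return $\theta_i$ with probability $W_i/\sum_{j=0}^N W_j$.

We denote the density of the output by $q_N$. The cost is $N+1$ flow draws, $N$ waveforms and $N+1$ weights, regardless of the glitch amplitude. The candidates in step 1 can be reused for further outputs, each of which again has density $q_N$. The large-$N$ form of the fusion is

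$$q_\infty(\theta|d)=\frac{\hat p(\theta|z)\,U(y-\mu(\theta))+H(d)\,q_0(\theta|d)}{M(d)}. \tag{10}$$

To tune the weights to a population, we set $F=Sf$, start from $M_0=0$, and iterate

$$M_{n+1}=\tfrac12\Big[STM_n+\sqrt{(STM_n)^2+4F}\,\Big]. \tag{11}$$

This calculation is done before any event is analyzed, and it does not involve $q_0$.

## III. Results and discussion

### A. Results and reliability

We first show that the fusion is reliable however well or badly the two networks were trained.

**Theorem 1.**

(a) *If $U$ and $H$ satisfy Eq. (9), then $q_N$ is safe for every $2\le N\le\infty$, and $q_N\ge(1-1/N)\,w\,q_0$. For every glitch $g\in V$,*

$$L_g(q_N)<L_g(\hat p),\qquad L_g(q_N)\le L_g(q_0)+\mathbb E\ln\frac1w+\ln\frac{N}{N-1}. \tag{12}$$

(b) *If $D\ge3$, the sequence (11) increases to a bounded positive function $M_*$. The functions $U_*=TM_*$ and $H_*=F/M_*$ satisfy Eq. (9), with fusion weight $w_*=F/M_*^2$.*

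If a loss is infinite, Eq. (12) is read in terms of the expected log-ratio of the two densities.

*Proof.* (a) Fix $d$ and $\theta$, and put $u=U(y-\mu(\theta))$. By symmetry of the first $N$ candidates,

$$q_N=N\hat p\;\mathbb E\frac{u}{u+W_0+\sum_{i=2}^NW_i}+q_0\;\mathbb E\frac{W_0}{W_0+\sum_{i=1}^NW_i}.$$

Each $W_i$ with $i\ge1$ has mean $SU$. Both fractions are convex in the random sums, so Jensen's inequality gives

$$q_N\ge \frac{N\hat p\,u}{u+(N-1)M}+\frac{N-1}{N}\,w\,q_0. \tag{13}$$

The second term proves the lower bound on $q_N$, and hence the second part of Eq. (12).

Now evaluate Eq. (13) at the true parameters, where $u=U(r)$. The second term is positive, so averaging over $(\theta,z)$ at fixed $r$ yields

$$\mathbb E_{\theta,z}\frac{\hat p}{q_N}<\frac1N+\frac{N-1}{N}\,\frac{(TM)(r)}{U(r)}\le1. \tag{14}$$

This proves safety, and Jensen's inequality gives the strict inequality in Eq. (12). For $N=\infty$, use $\hat p/q_\infty<M/U(r)$ instead.

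(b) The right side of Eq. (11) is increasing in $M_n$, so the sequence increases. It satisfies

$$M_{n+1}^2=M_{n+1}\,STM_n+F. \tag{15}$$

We bound the product by half the sum of the squares and use $(STM_n)^2\le ST(M_n^2)$. This gives $M_{n+1}^2\le ST(M_n^2)+2F$. By induction,

$$M_n^2\le 2S\sum_{t\ge0}K^tf. \tag{16}$$

The pair $(\theta,\hat\theta)$ has a positive density with respect to $\pi\otimes\pi$, so the support of $e$ spans $V_0$. The Chung–Fuchs theorem [22] states that a random walk whose steps span at least three dimensions makes a finite expected number of visits to every bounded set.

By the Markov property at the first visit, the expected number of visits to any unit cube is at most that to the cube of side two centered at the start. The suprema of a Gaussian over a tiling by unit cubes are summable, and $f$ is a mixture of translated Gaussians. Hence $\sum_tK^tf$ is bounded, and so is $M_*$.

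Monotone convergence in Eq. (15) now gives

$$M_*=STM_*+F/M_*. \tag{17}$$

Therefore $SU_*+H_*=M_*$, and Eq. (9) holds with equality. ∎

The safety argument uses nothing about $q_0$ beyond its positivity. The reweighted gated flow already matches gating while using only a fraction $1-w$ of the probability. The remainder can be given to any network.

Errors in the weights have a controlled effect. If only $TM\le e^{\epsilon}U$ holds, with $\epsilon\ge0$, Eq. (14) shows that $L_g(q_N)<L_g(\hat p)+\epsilon$ for every glitch.

### B. Comparative analysis

We next ask whether another method with the same guarantee could be more accurate. From here on, the benchmark is the exact gated posterior, $\hat p=p$, and $D\ge3$ unless stated otherwise. Then $F$ is the data density of the population and $p_f=pf/F$.

A weight $0\le w(d)\le1$ is **attainable** if, for every conditional density $q_0$, some safe posterior satisfies $q\ge wq_0$. Equation (10) shows that $w_*$ is attainable. We define the price of a weight and the excess loss of a posterior by

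$$\mathcal P(w)=\int F\ln\frac1w\,d\omega,\qquad \mathcal P_*=\mathcal P(w_*),\qquad \ell(q)=\mathbb E_f\ln\frac{p_f(\theta|d)}{q(\theta|d)},$$

where $\mathbb E_f$ averages over the population. By Theorem 1, our fusion has

$$\ell(q_N)\le \ell(q_0)+\mathcal P_*+\ln\frac N{N-1}. \tag{18}$$

**Theorem 2.**

(a) *Every attainable weight has $\mathcal P(w)\ge\mathcal P_*$.*

(b) *Every safe posterior, however it is constructed, has*

$$\ell(q)\ge\mathcal P_*-3\gamma,\qquad \gamma=\int_V\sqrt{f}\;U_*\,dr. \tag{19}$$

The smallest excess loss of a safe posterior therefore lies between $\mathcal P_*-3\gamma$ and $\mathcal P_*$. We bound $\gamma$ in Eq. (30).

The proof needs two lemmas. Substituting $y=r+\mu(\theta)$ shows that $S:L^2(V)\to L^2(\omega)$ and $T$ are adjoint. They are contractions by Jensen's inequality. We write

$$\mathcal E(\varphi)=\|\varphi\|^2-\|T\varphi\|^2\ge0.$$

In integrals over $(\theta,d)$, a function $\psi$ on $V$ is evaluated at $y-\mu(\theta)$.

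**Lemma 1.** *Let $q$ be safe, with $D$ arbitrary. For nonnegative $\psi\in L^2(V)$ and $\varphi\in L^2(\omega)$,*

$$\iint\frac{(p\psi-\varphi q)^2}{q}\,d\theta\,d\omega\le\|\psi\|^2-2\langle\varphi,S\psi\rangle+\|\varphi\|^2. \tag{20}$$

*In particular, if $\psi=T\varphi$ and $0\le\beta(\theta,d)\le1$, then*

$$\iint\beta\varphi^2q\,d\theta\,d\omega\le\mathcal E(\varphi)+2\iint\beta\,p\,\psi\,\varphi\,d\theta\,d\omega. \tag{21}$$

*Proof.* Multiplying Eq. (5) by $\psi(r)^2$ and integrating gives $\iint p^2\psi^2/q\le\|\psi\|^2$. Expanding the square and using $\int q\,d\theta=1$ proves Eq. (20). For $\psi=T\varphi$, its right side equals $\mathcal E(\varphi)$. Its integrand is at least $\beta(\varphi^2q-2p\psi\varphi)$, which proves Eq. (21). ∎

**Lemma 2.** *For $n\ge1$, we have $M_n\in L^2(\omega)$ and $\mathcal E(M_n)\le1$, and $\int F\ln(M_n^2/F)\,d\omega$ increases to $\mathcal P_*$. Moreover, if $0\le w\le1$ obeys the Hardy inequality*

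$$\int w\varphi^2d\omega\le\mathcal E(\varphi)\quad\text{for all nonnegative }\varphi\in L^2(\omega), \tag{22}$$

*then $\mathcal P_*\le\mathcal P(w)$.*

*Proof.* Square integrability follows from $M_{n+1}\le STM_n+\sqrt F$. Since $M_{n-1}\le M_n$, Eq. (15) gives

$$\mathcal E(M_n)=\langle M_n,M_n-STM_n\rangle\le\langle M_n,M_n-STM_{n-1}\rangle=\int F\,d\omega=1.$$

The convergence is monotone convergence, because $M_n^2\ge F$.

Finally, suppose that Eq. (22) holds and $\mathcal P(w)<\infty$. By Jensen's inequality,

$$\int F\ln\frac{M_n^2}{F}\,d\omega-\mathcal P(w)=\int F\ln\frac{wM_n^2}{F}\,d\omega\le\ln\int wM_n^2\,d\omega\le0.$$

Letting $n\to\infty$ completes the proof. ∎

*Proof of Theorem 2.* (a) Let $q_0$ be the prior conditioned on a small ball $A$, and let $q\ge wq_0$ be safe. Apply Eq. (21) with $\beta=\mathbf 1_A(\theta)$. Its left side is at least $\int w\varphi^2d\omega$. Its last term tends to zero by dominated convergence as $A$ shrinks to a point. Hence $w$ obeys Eq. (22), and Lemma 2 applies.

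(b) We may assume that $\ell(q)$ and $\gamma$ are finite. Take $\varphi=M_n$, so that $\psi=TM_n\le U_*$. Choose $\beta=\min(1,f/U_*^2)$, evaluated at $r=y-\mu(\theta)$. The last term of Eq. (21) is then

$$2\int\beta\psi^2dr\le2\int\min(f,U_*^2)\,dr\le2\gamma.$$

Since $2\ln x\le x$ for $x>0$, we also have

$$\mathbb E_f\ln\frac1\beta=\int f\max\Big(0,\;2\ln\frac{U_*}{\sqrt f}\Big)dr\le\gamma.$$

Under the population, $(\theta,d)$ has density $pf=Fp_f$. Jensen's inequality and Eq. (21) therefore give

$$\mathbb E_f\ln\beta+\int F\ln\frac{M_n^2}{F}\,d\omega-\ell(q)=\mathbb E_f\ln\frac{\beta M_n^2q}{pf}\le\ln(1+2\gamma)\le2\gamma.$$

Letting $n\to\infty$ proves Eq. (19). ∎

We now bound the price, still without linearizing the waveform. For each $z$, choose a linear map $B_z$ from $V_0$ onto $\mathbb R^m$, with $m\ge3$, and extend it by zero on the rest of $V$. It represents $m$ matched-filter outputs in the gate. Let $\chi_z$ be the characteristic function of $B_z\mu(\theta)$ under $p(\cdot|z)$, and suppose that

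$$\frac1{1-|\chi_z(\xi)|^2}\le a_z+\frac{b_z}{|\xi|^2}\qquad(\xi\ne0) \tag{23}$$

for positive constants $a_z,b_z$. All choices are taken to be measurable in $z$.

Such constants exist whenever $B_z\mu$ has a density. Indeed, $1-|\chi_z|^2$ is then bounded below by a quadratic near zero and by a positive constant elsewhere. They describe only the shape of the distribution, because its scale can be absorbed in $B_z$. If $B_z\mu$ is a standard Gaussian plus any independent vector, then $|\chi_z|^2\le e^{-|\xi|^2}$, and we can take $a_z=b_z=1$.

**Theorem 3.** *Let $c_1,\dots,c_J\in\mathbb R^m$ be any predictions of $B_zy$ made from $(z,y_\perp)$, and put $\sigma_z^2=\mathbb E_f[\min_j|B_zy-c_j|^2\,|\,z]$. Then*

$$\mathcal P_*\le\mathbb E_z\ln\left[a_z+\frac{4\,b_z\,J^{2/m}\sigma_z^2}{(m-2)^2}\right]. \tag{24}$$

*Proof.* Define

$$v(x)=\frac{(m-2)^2}{4J^{2/m}\min_j|x-c_j|^2},\qquad w(d)=\frac1{a_z+b_z/v(B_zy)}.$$

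Equation (23) forces $a_z\ge1$, so $w\le1$. By Jensen's inequality, $\mathcal P(w)$ is at most the right side of Eq. (24). By Lemma 2, it remains to verify Eq. (22).

*Step 1: reduction to $\mathbb R^m$.* Jensen's inequality in $z$ gives

$$\|T\varphi\|^2\le\mathbb E\int\varphi(z,y)\,\varphi(z,y+e)\,dy,$$

where $e\in V_0$ is the difference between the values of $\mu$ at two independent draws from $p(\cdot|z)$.

Fix $(z,y_\perp)$ and write $y=y_0+y_\perp$. Let $\Phi(x)^2$ be the density of the image of $\varphi^2dy_0$ under $B_z$. The Cauchy–Schwarz inequality on the fibers of $B_z$ bounds $\int\varphi(z,y)\varphi(z,y+e)\,dy_0$ by $\int\Phi(x)\Phi(x+B_ze)\,dx$. The mean of the latter over $e$ is $\int|\chi_z|^2|\tilde\Phi|^2d\xi$, where the tilde denotes the unitary Fourier transform. In view of Eq. (23), it suffices to show that

$$\int\frac{|\tilde\Phi|^2}{a_z+b_z/|\xi|^2}\,d\xi\ge\int\frac{\Phi^2}{a_z+b_z/v}\,dx. \tag{25}$$

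*Step 2: a Hardy inequality with $J$ centers.* Each superlevel set of $v$ is a union of $J$ equal balls. Hence the symmetric decreasing rearrangement of $v$ is at most $(m-2)^2/(4|x|^2)$.

We use three classical facts [23]. Rearranging two nonnegative functions does not decrease the integral of their product. Rearranging $|u|$ does not increase $\int|\nabla u|^2$. Finally, Hardy's inequality states that $\int|\nabla u|^2\ge\frac{(m-2)^2}4\int u^2/|x|^2$. Together they give

$$\int vu^2\,dx\le\int|\nabla u|^2dx\qquad\text{for } u\in H^1(\mathbb R^m).$$

*Step 3: proof of Eq. (25).* Write $\Phi=\Phi_1+\Phi_2$ with $\tilde\Phi_2=b_z\tilde\Phi/(a_z|\xi|^2+b_z)$. The left side of Eq. (25) equals

$$\frac{\|\Phi_1\|^2}{a_z}+\frac{\|\nabla\Phi_2\|^2}{b_z}\ge\int\Big(\frac{\Phi_1^2}{a_z}+\frac{\Phi_2^2}{b_z/v}\Big)dx\ge\int\frac{\Phi^2}{a_z+b_z/v}\,dx.$$

The first inequality is Step 2, and the second is the pointwise Cauchy–Schwarz inequality. ∎

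A catalog enters Eq. (24) through its prediction error and the factor $J^{2/m}$. Its price thus grows at most as $(2/m)\ln J$. If the glitches are shifted in time, $J$ counts the shifted templates.

**Linearized waveforms.** The bounds become explicit when $h$ is affine in $\theta$ and the prior is Gaussian, as in the Fisher approximation. Given $z$, the vector $\mu$ is then Gaussian, with mean $\bar\mu_z$ and a fixed covariance whose nonzero eigenvalues are $\lambda_1\ge\dots\ge\lambda_D$. A large $\lambda_i$ marks a feature of the signal that only the gated stretch can measure well.

Let $B$ whiten the leading $m$ directions, so that $a_z=b_z=1$. Take $J=1$ and $c_1=B\bar\mu_z+\mathbb E_f[Br|r_\perp]$, noting that $r_\perp=y_\perp-\mu_\perp$ is observed. For any population, Theorem 3 gives

$$\mathcal P_*\le\ln\left[1+\frac{4(m+\tau^2)}{(m-2)^2}\right],\qquad \tau^2=\mathbb E_f\big|Br-\mathbb E_f[Br|r_\perp]\big|^2. \tag{26}$$

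Here $\tau^2$ measures how poorly the signal-like part of the disturbance is predicted from the rest of it. The glitch amplitude does not otherwise enter.

For the population $g=0$, we have $\tau^2=\sum_{i\le m}1/\lambda_i$. If $\lambda_m\ge1$, the excess losses over the glitch-free posterior are

$$\ell(p)=\tfrac12\sum_{i=1}^D\ln(1+\lambda_i),\qquad \ell(q_\infty)\le\ln\left[1+\frac{8m}{(m-2)^2}\right], \tag{27}$$

where we took $q_0=p_f$. The first expression is the mutual information between $\theta$ and $y$ given $z$. It is unbounded, whereas the second depends on $m$ alone.

In this regime, valid weights are also available without iteration. Put $\alpha=(m-2)/4$ and $x=B(y-\bar\mu_z)-c$, where $c$ is any function of $y_\perp$. With $Z$ a standard Gaussian in $\mathbb R^m$, set

$$U(r)=\mathbb E|Br-c+Z|^{-2\alpha},\qquad H=|x|^{-2\alpha}-(|x|^2+m-2)^{-\alpha}. \tag{28}$$

To check Eq. (9), insert $|x|^{-2\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty t^{\alpha-1}e^{-t|x|^2}dt$, take the Gaussian average, and substitute $s=t/(1+4t)$. This gives

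$$SU=\mathbb E|x+\sqrt2Z|^{-2\alpha}=\frac1{\Gamma(\alpha)}\int_0^{1/4}s^{\alpha-1}(1-4s)^{\alpha}e^{-s|x|^2}ds\le(|x|^2+m-2)^{-\alpha},$$

where we used $1-4s\le e^{-4s}$. Hence $M\le|x|^{-2\alpha}$, and the image of this upper bound under $T$ is exactly $U$. The fusion weight satisfies

$$w\ge1-\Big(1+\frac{m-2}{|x|^2}\Big)^{-(m-2)/4}. \tag{29}$$

Finally, we bound the gap in Theorem 2 for a population of $J$ glitches. The walk is Gaussian, so for $t\ge1$,

$$K^tf\le(4\pi t)^{-D/2}\Big(\prod_i\lambda_i\Big)^{-1/2}f_\perp(r_\perp),$$

where $f_\perp$ is the marginal density of $r_\perp$. Equation (16) gives $U_*^2\le T(M_*^2)\le2\sum_{t\ge1}K^tf$.

We bound $\sqrt f$ by the sum of the square roots of its $J$ weighted Gaussian components. The square root of a standard Gaussian integrates to $(8\pi)^{D/4}$ over $V_0$. Applying the Cauchy–Schwarz inequality in $r_\perp$ and to the weights gives $\int\sqrt{ff_\perp}\,dr\le\sqrt J\,(8\pi)^{D/4}$. Therefore

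$$\gamma^2\le\frac{2^{1+D/2}\,\zeta(D/2)\,J}{\sqrt{\lambda_1\cdots\lambda_D}}, \tag{30}$$

where $\zeta$ is the Riemann zeta function. The gap closes as the gate becomes more informative.

As an illustration of these formulas, take $D=m=5$, all $\lambda_i=100$, and the population $g=0$. Gating loses $11.5$ nats. By Eq. (26), the price of the fusion is at most $1.18$ nats. By Eqs. (19) and (30), no safe posterior can undercut that price $\mathcal P_*$ by more than $0.04$ nats.

### C. Other glitches

Theorem 1 covers glitches unlike any in the training set. We now show that even perfect training does not provide this protection.

Suppose that $\mu$ and the training glitches are bounded. Expanding the Gaussians in $f$ gives

$$\ln f(y-\mu')-\ln f(y-\mu)=y\cdot(\mu'-\mu)+O(1),$$

uniformly in $y$. For a glitch $g=Au$, with a fixed unit vector $u\in V_0$ and $A\to\infty$, it follows that

$$\ln\frac{p}{p_f}=\ln\int p(\theta'|z)\,e^{Au\cdot[\mu(\theta')-\mu(\theta)]}\,d\theta'+O(1+|n|).$$

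After division by $A$, the first term is bounded and tends to $\operatorname{ess\,sup}(u\cdot\mu)-u\cdot\mu(\theta)$. Thus

$$L_g(p_f)-L_g(p)=A\big[\operatorname{ess\,sup}(u\cdot\mu)-\mathbb E(u\cdot\mu)\big]+o(A). \tag{31}$$

The bracket is positive, since $u\cdot\mu$ is not constant. The ideal limit of TTSF-NF can therefore be arbitrarily worse than gating. So can exact joint inference with any bounded glitch prior. Table I summarizes the comparison.

**Table I.** Losses of the different methods, with ideal networks.

| Method | Excess over gating, for $g\in V$ | Excess over $p_f$, on the population |
|---|---|---|
| Gating | $0$ | all information in the gate |
| Trained flow or joint inference, as in Eq. (31) | unbounded | $0$ |
| Fixed mixture $\kappa p_f+(1-\kappa)p$ | $\le\ln\frac1{1-\kappa}$ | $\le\ln\frac1\kappa$ |
| Fusion $q_\infty$ | $<0$ for every $g$ | $\le\mathcal P_*$ |
| Any safe posterior | $\le0$ | $\ge\mathcal P_*-3\gamma$ |

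If some loss relative to gating is acceptable, the fusion also improves the guarantees of the fixed mixture. The posterior $\kappa p_f+(1-\kappa)q_\infty$ keeps the first bound in that row. Its second bound is $-\mathbb E_f\ln[\kappa+(1-\kappa)w_*]$, which is strictly smaller than $\ln(1/\kappa)$.

For long glitches such as scattered light, or when the glitch time is unknown, $V$ can be the whole data segment of the affected detector. Gating then amounts to dropping that detector. Since Eq. (14) holds at fixed $r$, the fusion is strictly better than dropping it for any noise in that detector which has a density and is independent of the source and the other detectors.

The remaining hypothesis, $D\ge3$, cannot be removed.

**Proposition.** *If $D\le2$, the only safe posterior is $p(\theta|z)$ itself, up to null sets.*

*Proof.* Take $\varphi=S\psi$ in Eq. (20). The right side becomes

$$\|\psi\|^2-\|S\psi\|^2=\tfrac12\mathbb E\|\psi-\psi(\cdot+e)\|^2\le\tfrac12\mathbb E|e|^2\,\|\nabla_{V_0}\psi\|^2.$$

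Choose $\psi_n(r)=e^{-|r_\perp|^2}\eta_n(r_0)$, where $r_0$ is the component of $r$ in $V_0$. Let $\eta_n$ equal $1$ for $|r_0|\le n$, equal $2-\ln|r_0|/\ln n$ for $n\le|r_0|\le n^2$, and vanish beyond. For $D\le2$, we have $\int|\nabla\eta_n|^2\to0$.

Both $\psi_n(y-\mu)$ and $S\psi_n$ converge to $e^{-|y_\perp-\mu_\perp|^2}>0$. Fatou's lemma in Eq. (20) then gives $(p-q)^2/q=0$ almost everywhere. ∎

## IV. Conclusion

GW analyses have had to choose between a glitch model, which can fail on unfamiliar glitches, and a gate, which discards signal. In this study, we have shown that a glitch-trained flow and a gated flow can be fused so that the result has a smaller logarithmic loss than gating for every glitch in the gate. This requires one resampling step and holds for imperfect networks. The condition that the waveforms in the gate span three dimensions is necessary as well as sufficient.

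We have also determined the cost of this guarantee. The weight obtained from Eq. (11) is optimal among all attainable weights, and its price is within $3\gamma$ of the best excess loss of any safe posterior. For linearized waveforms with an informative gate, the unbounded information loss of gating is replaced by a constant.

These results have limits. We have not trained networks or analyzed detector data, so we report no timings or empirical gains. The guarantee concerns the joint posterior, averaged over the source prior, with a fixed gate that contains the glitch. It does not assert calibration or improvement of each marginal. Outside the linear regime, the weights must be computed numerically, and the guarantee degrades by the amount $\epsilon$ of Sec. III A. Computing these weights for realistic waveforms and testing the fusion on catalogued glitches are the natural next steps.
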